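# A one-matrix proof of the Milnor–Hopf–Toeplitz identity for the quantum projective plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Andrea, Hajac, Maszczyk and Zieliński proved that $[L_1\oplus L_{-1}]-2[1]=\partial_{10}([w])=[p]$ in the K-theory of the multipushout quantum projective plane. We prove this directly from the definitions. The first equality follows from multiplying one $3\times2$ matrix by its adjoint, which gives an explicit isomorphism of modules. The second follows from the same relations. The proof uses no quantum group, groupoid, homotopy, index pairing or computation of a K-group.

## 1. The theorem and earlier proofs

Let $B=C(\mathbb CP^2_H)$ be the C\*-algebra of the multipushout quantum projective plane, and let $L_{-1}$ and $L_1$ be the section modules of its tautological and dual tautological line bundles. The projection $p\in B$, the unitary $w\in C(S^3_H)$ and the Milnor connecting homomorphism $\partial_{10}$ are recalled in Section 2.

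**Theorem.**

(a) *As left $B$-modules, $L_1\oplus L_{-1}\cong B\oplus B\oplus Bp$.*

(b) *$\partial_{10}([w])=[p]$.*

*Consequently, in $K_0(B)$,*
$$[L_1\oplus L_{-1}]-2[1]=\partial_{10}([w])=[p].\tag{1}$$

Identity (1) is the main theorem, Theorem 1.1, of [DHMZ1].

### Previous work

Rudnik [R] proved that $K_0(B)\cong\mathbb Z^3$, and Hajac and Rudnik [HR] identified the generator $[L_1]-[1]$. Identity (1) describes the last generator. I know of three earlier routes to the identity or to its outer equality.

1. **Quantum groups.** The proof in [DHMZ1], which develops [FHMZ], first treats the Vaksman–Soibelman plane $\mathbb CP^2_q$. It proves a clutching theorem for piecewise cleft comodule algebras and applies it to an $SU_q(2)$-prolongation of the Hopf fibration. It then deforms the fundamental representation of $SU_q(2)$ through two homotopies. The result is carried to $\mathbb CP^2_H$ by an equivariant map of spheres, naturality of the Mayer–Vietoris sequence, and a theorem on associated modules [HNPSZ, Theorem 5.1].

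2. **Groupoids.** Sheu [S1] realizes the multipullback spheres as groupoid C\*-algebras and uses this model to express every $L_k$, in every dimension, by elementary projections. Up to conventions, part (a) follows by adding his descriptions of $L_1$ and $L_{-1}$. This is the most direct earlier route that I know. He treats $\mathbb CP^n_q$ in [S2].

3. **Graph algebras.** D'Andrea [D] relates line bundles to vertex projections in the K-theory of the core of a graph C\*-algebra, which covers $\mathbb CP^n_q$. The September 2026 version of [DHMZ2] transports the generators to $\mathbb CP^n_H$ using a tubular neighbourhood lemma and a Waldhausen-category framework.

### What is new

The contribution is the proof. The isomorphism in (a) is right multiplication by the matrix $V$ in (5) below, and its inverse is right multiplication by $V^*$. The entries of $V$ are written down in the pullback algebra in which the theorem is stated, and the verification reduces to the relation $s^*s=1$ in the Toeplitz algebra. There is no need to construct another model of the algebra, to find spanning sets of the modules, or to transfer a result from another quantum space. Even the projectivity of $L_{\pm1}$ is a consequence of the proof.

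Three ingredients come from earlier work. Relations (3) are a form of the Cuntz–Krieger relations that Hong and Szymański [HS] used for quantum spheres. The upper block of $V$ is modelled on the fundamental matrix of $SU_q(2)$ at $q=0$, which appears in [DHMZ1, Lemma 5.1]. The lift $c$ in the proof of (b) is the one used for $\mathbb CP^2_q$ in [DHMZ1, Lemma 5.2]; we apply it to $\mathbb CP^2_H$ directly. No result of these papers is assumed.

The whole proof is Section 3. Sections 4 and 5 are complements.

## 2. Definitions

These are the definitions of [DHMZ1, §§2.2, 3 and 5.2].

Let $\mathcal T$ be the Toeplitz algebra, generated by the isometry $s$, and put $e=1-ss^*$. Thus $e$ is a projection and $es=0$. The symbol map $\sigma:\mathcal T\to C(S^1)$ sends $s$ to the coordinate function $u$. Its kernel is the ideal $\mathcal K$ of compact operators, in which $e$ has rank one.

An element $h$ of a C\*-algebra $D$ with a circle action $\alpha$ has *degree $k$* if $\alpha_\lambda(h)=\lambda^kh$ for all $\lambda\in U(1)$. Both $s$ and $u$ have degree $1$. Let $\kappa$ be the automorphism $\kappa(g)(\lambda)=\alpha_\lambda(g(\lambda))$ of $C(S^1,D)=D\otimes C(S^1)$. It gives \*-homomorphisms
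$$\delta=\kappa(\,\cdot\otimes1):D\to D\otimes C(S^1),\qquad \pi_D=\kappa\circ(\mathrm{id}\otimes\sigma):D\otimes\mathcal T\to D\otimes C(S^1).$$
For $h$ of degree $k$, these are $\delta(h)=h\otimes u^k$ and $\pi_D(h\otimes t)=h\otimes u^k\sigma(t)$.

**The spheres.** The algebra $Q=C(S^3_H)$ is
$$Q=\{(m,n)\in(C(S^1)\otimes\mathcal T)\oplus(\mathcal T\otimes C(S^1)):\ \pi_{C(S^1)}(m)=(\sigma\otimes\mathrm{id})(n)\}.$$
The circle acts diagonally on $m$, and only on the last tensor factor of $n$. The standard quotient map
$$\omega=(\sigma\otimes\mathrm{id},\ \pi_{\mathcal T}):\mathcal T\otimes\mathcal T\longrightarrow Q$$
is equivariant for the diagonal action on $\mathcal T\otimes\mathcal T$. The algebra $A=C(S^5_H)$ is
$$A=\{(m,n)\in(Q\otimes\mathcal T)\oplus(\mathcal T\otimes\mathcal T\otimes C(S^1)):\ \pi_Q(m)=(\omega\otimes\mathrm{id})(n)\}.$$
Again the circle acts diagonally on $m$, and only on the last tensor factor of $n$.

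**The plane and its line bundles.** Let $L_k$ be the space of elements of degree $k$ in $A$. It is a left module over $B=L_0$. The second component of an element of $B$ has the form $t\otimes1$, which we abbreviate to $t$. Thus $B$ is the pullback
$$B=B_1\times_Q(\mathcal T\otimes\mathcal T),\qquad B_1=(Q\otimes\mathcal T)^{U(1)},$$
of $\omega$ and the restriction of $\pi_Q$. The elements in the theorem are
$$p=(0,\ e\otimes e)\in B,\qquad w=(1\otimes1,\ ss^*\otimes1+e\otimes u^*)\in Q.$$
In $K_0(B)$, the class $[p]$ is that of the left module $Bp$.

**The Milnor map.** Let $v\in Q$ be invertible, and choose $c,d\in\mathcal T\otimes\mathcal T$ with $\omega(c)=v$ and $\omega(d)=v^{-1}$. The homomorphism $\partial_{10}:K_1(Q)\to K_0(B)$ is given by $\partial_{10}([v])=[p_v]-[1]$, where (see [M] and [DHHMW, Theorem 2.2])
$$p_v=\begin{pmatrix}(1,\ c(2-dc)d)&(0,\ c(2-dc)(1-dc))\\ (0,\ (1-dc)d)&(0,\ (1-dc)^2)\end{pmatrix}.\tag{2}$$

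## 3. Proof of the theorem

In $\mathcal T\otimes\mathcal T$ put
$$a=s\otimes1,\qquad b=e\otimes s,\qquad r=e\otimes e.$$
From $s^*s=1$, $ss^*=1-e$ and $es=0$ we read off
$$a^*a=1,\qquad aa^*+b^*b=1,\qquad aa^*+bb^*=1-r,\qquad a^*b=ba=ra=rb=0.\tag{3}$$
Also $\omega(r)=0$, because $\sigma(e)=0$.

**Proof of (a).** Since $\omega$ is equivariant, $j(t)=(\omega(t)\otimes1,\ \delta(t))$ defines a unital equivariant \*-homomorphism $j:\mathcal T\otimes\mathcal T\to A$, and $j(r)=p$. The elements
$$x=j(a),\qquad y=j(b),\qquad z=(0,\ r\otimes u)$$
lie in $A$ and have degree $1$. Clearly $z^*z=zz^*=p$ and $z^*=z^*p$. Applying $j$ to (3) therefore gives
$$x^*x=xx^*+y^*y=xx^*+yy^*+zz^*=1,\qquad z^*z=p,\qquad x^*y=yx=z^*x=z^*y=0.\tag{4}$$
Now set
$$V=\begin{pmatrix}0&x^*\\ x&y^*\\ 0&z^*\end{pmatrix}.\tag{5}$$
By (4),
$$V^*V=\begin{pmatrix}x^*x&x^*y^*\\ yx&xx^*+yy^*+zz^*\end{pmatrix}=\begin{pmatrix}1&0\\0&1\end{pmatrix},$$
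$$VV^*=\begin{pmatrix}x^*x&x^*y&x^*z\\ y^*x&xx^*+y^*y&y^*z\\ z^*x&z^*y&z^*z\end{pmatrix}=\begin{pmatrix}1&0&0\\0&1&0\\0&0&p\end{pmatrix}.$$
The first column of $V$ has degree $1$ and the second has degree $-1$. So right multiplication of row vectors by $V$ maps $B^3$ into $L_1\oplus L_{-1}$. Likewise, right multiplication by $V^*=V^*VV^*$ maps $L_1\oplus L_{-1}$ into $B^3VV^*=B\oplus B\oplus Bp$. Both maps are left $B$-linear, and the two matrix identities show that they are mutually inverse isomorphisms
$$B\oplus B\oplus Bp\ \cong\ L_1\oplus L_{-1}.$$

**Proof of (b).** Put
$$c=aa^*+b^*=ss^*\otimes1+e\otimes s^*.$$
Since $ss^*$ and $e$ have degree $0$ and symbols $1$ and $0$, we have $\omega(c)=w$. By (3),
$$cc^*=aa^*+b^*b=1,\qquad c^*c=aa^*+bb^*=1-r.$$
Hence $w$ is unitary, and we may take $d=c^*$ in (2). From $cd=1$ we get $c(2-dc)=c$ and $c(1-dc)=(1-dc)d=0$. Moreover $(1-dc)^2=r$. Thus $p_w=\operatorname{diag}(1,p)$, so $\partial_{10}([w])=[p]$.

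By (a), the module $L_1\oplus L_{-1}$ is finitely generated projective with class $2[1]+[p]$. Together with (b), this proves (1). ∎

## 4. The classes are generators

In [DHMZ1], identity (1) is accompanied by the statements that $[w]$ generates $K_1(Q)$ and that the class in (1) belongs to a basis of $K_0(B)$ represented by projections (Corollary 1.2 there). These too can be proved without a comparison with $\mathbb CP^2_q$.

In this section we use the six-term exact sequence, stability of K-theory, and the standard fact that $\mathcal T$ and $\mathcal T\otimes\mathcal T$ have $K_0=\mathbb Z[1]\cong\mathbb Z$ and $K_1=0$ (see [B]).

**Corollary.** *The group $K_1(Q)$ is infinite cyclic with generator $[w]$. With $f=1-xx^*$, the group $K_0(B)$ is free abelian with basis*
$$[1],\qquad[1]-[L_1]=[f],\qquad[L_1\oplus L_{-1}]-2[1]=[p].$$
*In particular, all three basis elements lie in the positive cone.*

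**Proof.** Projection onto the first component gives an equivariant exact sequence
$$0\to\mathcal K\otimes C(S^1)\to Q\to C(S^1)\otimes\mathcal T\to0.\tag{6}$$
The first component of $\omega$ is onto, with kernel $\mathcal K\otimes\mathcal T$. On this kernel the second component is $\pi_{\mathcal K}$, which maps onto $\mathcal K\otimes C(S^1)$ with kernel $\mathcal K\otimes\mathcal K$. This verifies the known fact that $\omega$ is onto with kernel $\mathcal K\otimes\mathcal K$.

Since $K_1(\mathcal T\otimes\mathcal T)=0$, the index map $K_1(Q)\to K_0(\mathcal K\otimes\mathcal K)\cong\mathbb Z$ is injective. It sends $[w]$ to $[1-c^*c]-[1-cc^*]=[r]$, which is a generator. This proves the first claim.

Next, tensor (6) with $\mathcal T$ and take fixed points. Both operations preserve exactness, the first by nuclearity and the second by averaging. For any $D$ with a circle action, evaluation at $1\in S^1$ identifies the diagonal fixed-point algebra $(C(S^1)\otimes D)^{U(1)}$ with $D$, because the invariant functions are exactly those of the form $\lambda\mapsto\alpha_\lambda^{-1}(h)$. This gives the first of the exact sequences
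$$0\to\mathcal K\otimes\mathcal T\to B_1\to\mathcal T\otimes\mathcal T\to0,\qquad 0\to\mathcal K\otimes\mathcal K\to B\to B_1\to0.$$
The second comes from the pullback description of $B$.

The algebras $\mathcal T\otimes\mathcal T$, $\mathcal K\otimes\mathcal T$ and $\mathcal K\otimes\mathcal K$ all have $K_1=0$ and $K_0\cong\mathbb Z$, with generators $[1]$, $[e\otimes1]$ and $[r]$ respectively. The image of $f=j(e\otimes1)$ in $B_1$ is $(0,e\otimes1)\otimes1$, which is the element $e\otimes1$ of the ideal $\mathcal K\otimes\mathcal T$. So the first sequence shows that $K_1(B_1)=0$ and that $K_0(B_1)$ is free on the images of $[1]$ and $[f]$. The second then shows that $K_0(B)$ is free on $[1]$, $[f]$ and $[p]$.

Finally, $\xi\mapsto\xi x^*$ is an isomorphism $L_1\to Bxx^*$, with inverse given by right multiplication by $x$. Hence $[1]-[L_1]=[f]$. ∎

The last step works for any isometry of degree $1$. Taking $j(1\otimes s)$ gives $[1]-[L_1]=[j(1\otimes e)]$, which is the representative displayed in [DHMZ1, Corollary 1.2].

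## 5. The same matrix for other quantum planes

Once $x,y,z$ are given, the proof of (a) uses only their degree and relations (4). It therefore applies in any unital $\mathbb Z$-graded ring with a degree-reversing involution that contains such elements. Here are two cases.

**The Vaksman–Soibelman plane.** In [DHMZ1, §§3.3–3.4], $C(B^4_q)$ is the subalgebra $C^*(a,b)$ of $\mathcal T\otimes\mathcal T$. The algebra $C(S^5_q)$ is presented as the pullback of
$$C(SU_q(2))\xrightarrow{\ \delta\ }C(SU_q(2))\otimes C(S^1)\xleftarrow{\ \varpi\otimes\mathrm{id}\ }C(B^4_q)\otimes C(S^1),$$
where $\varpi$ is an equivariant surjection with $\varpi(r)=0$. Section 3 applies with $j(t)=(\varpi(t),\delta(t))$ and with $\widetilde w=\varpi(c)$ in place of $w$. It proves the analogue of (1) for $\mathbb CP^2_q$, which is [DHMZ1, Lemma 5.2 and Theorem 5.3].

**Twisted planes.** The twisted sphere $C(S^5_{H,\theta})$ of [HNPSZ], which is not treated in [S1] or [DHMZ1], is generated by isometries $s_0,s_1,s_2$ of degree $1$. They satisfy
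$$s_is_k=\lambda_{ik}s_ks_i,\qquad s_is_k^*=\overline{\lambda_{ik}}\,s_k^*s_i\quad(i\ne k),\qquad e_0e_1e_2=0,$$
where $|\lambda_{ik}|=1$ and $e_i=1-s_is_i^*$. The phases cancel in $s_is_ks_k^*$, so $s_i$ commutes with $e_k$ for $i\neq k$. Together with $e_is_i=0$ and $e_0e_1e_2=0$, this shows that
$$x=s_0,\qquad y=e_0s_1,\qquad z=e_0e_1s_2,\qquad p=e_0e_1$$
satisfy (4). Hence the module isomorphism (a) holds for every twist $\theta$.
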